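\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\pdim}{\dim_{\mathrm P}}
\newcommand{\ee}{\epsilon}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\ub}{\overline{\beta}}

\begin{document}

\title{The Full Spectrum of SLE Boundary Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
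\maketitle

\begin{abstract}
We determine the whole dimension spectrum of the points at which SLE$_\kappa$ hits the real line at a given ``angle'', for every $\kappa>4$ and more generally for every boundary-hitting SLE$_\kappa(\rho)$ with $\rho>-2$. The formula holds almost surely for all angles at once, for both Hausdorff and packing dimension, and the two extreme angles occur. We find the exact Hausdorff gauge at the top of the spectrum and show that no other level set has one. We also construct and characterize covariant measures on the level sets. The main tool is the filtration given by the order in which boundary points are swallowed, which takes the place of two-point estimates.
\end{abstract}

\section{Introduction}

Suppose that a regular Loewner curve lands at $x>0$, leaving a wedge of opening $\pi/(1+\beta)$ to its right. When the curve is at distance $r$ from $x$, the derivative at $x$ of the uniformizing map is then of order $r^\beta$. A Schramm-Loewner evolution has no tangents, but the exponent $\beta$ still makes sense, and it varies from one collision point to another. Alberts, Binder and Viklund \cite{ABV} computed the increasing half of the resulting multifractal spectrum. In this paper we compute all of it, and describe the level sets up to their Hausdorff measures.

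Let $\kappa>0$ and $-2<\rho<\kappa/2-2$. Let $\gamma$ be a chordal SLE$_\kappa(\rho)$ in the upper half-plane with force point $0^+$, and let $(h_t)$ be its centered Loewner chain. Ordinary SLE$_\kappa$ with $\kappa>4$ is the case $\rho=0$. Write
\[
V=\gamma[0,\infty)\cap(0,\infty),\qquad \tau_s(x)=\inf\{t\ge0:\dist(x,\gamma[0,t])\le e^{-s}\}.
\]
For $x\in V$ let $\lb(x)$ and $\ub(x)$ be the lower and upper limits of $-s^{-1}\log h_{\tau_s}'(x)$ as $s\to\infty$, and set
\[
V_{\beta_1,\beta_2}=\{x\in V:\lb(x)=\beta_1,\ \ub(x)=\beta_2\},\qquad V_\beta=V_{\beta,\beta}.
\]
We use the parameters
\[
a=\frac2\kappa,\qquad b=\frac{\rho+2}{\kappa}\in\Big(0,\frac12\Big),\qquad q=a+b-\frac12,\qquad d(\beta)=1-\frac{(b+q\beta)^2}{2a\beta}.
\]
The function $d$ is strictly concave on $(0,\infty)$. Its maximum point and its zeros are
\[
\hat\beta=\frac b{|q|},\qquad \beta_\pm=\frac{2b^2}{(\sqrt a\mp\sqrt{a-2bq})^2}.
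\]
When $q=0$, as for SLE$_8$, we have $\hat\beta=\beta_+=\infty$ and put $d(\infty)=1$. The maximum $\hat d=d(\hat\beta)$ equals $1-2bq/a$ if $q>0$, and $1$ otherwise.

\begin{theorem}\label{thm:main}
Almost surely, the following holds for all $0\le\beta_1\le\beta_2\le\infty$ and all open sets $D$ that meet $V$. The set $V_{\beta_1,\beta_2}\cap D$ is non-empty if and only if $[\beta_1,\beta_2]\subset[\beta_-,\beta_+]$, and in that case
\[
\hdim(V_{\beta_1,\beta_2}\cap D)=\min_{[\beta_1,\beta_2]}d,\qquad \pdim(V_{\beta_1,\beta_2}\cap D)=\max_{[\beta_1,\beta_2]}d.
\]
In particular, almost surely, $V_\beta\neq\emptyset$ and $\hdim V_\beta=\pdim V_\beta=d(\beta)$ for every $\beta\in[\beta_-,\beta_+]$.
\end{theorem}

\begin{remark}
In \cite{ABV} the identity $\hdim V_\beta=d(\beta)$ is proved for $\rho=0$ and a fixed $\beta\in[\beta_-,\hat\beta]$, with the analysis carried out for $4<\kappa<8$. Schoug \cite{Sch} used imaginary geometry to prove it for $\kappa\le4$ and a fixed $\beta\in[\beta_-,\beta_+]$. For $\kappa>4$ he obtained the upper bound, observed that the method of \cite{ABV} covers $\beta\le\hat\beta$, and conjectured the formula on the whole interval. Theorem~\ref{thm:main} proves this conjecture. It also covers the boundary-filling regime $q\le0$, which for $\rho=0$ is $\kappa\ge8$. To our knowledge the simultaneous statement, the existence of points with exponents $\beta_\pm$, and the results on packing dimension and on $\beta_1<\beta_2$ are new for all parameters.
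\end{remark}

Our second result concerns Hausdorff measures. A \emph{gauge} is a positive increasing function $\phi$, defined for small $r>0$, with $\phi(0+)=0$.

\begin{theorem}\label{thm:gauge}
Almost surely, the following holds for all bounded open sets $D$ that meet $V$.
\begin{enumerate}[(a)]
\item Let $\beta\in[\beta_-,\beta_+]\setminus\{\hat\beta\}$ and let $\phi$ be any gauge. If $\limsup_{r\to0}\log\phi(r)/\log r>d(\beta)$, then $\cH^\phi(V_\beta)=0$. Otherwise $\cH^\phi$ is not $\sigma$-finite on $V_\beta\cap D$.
\item For $\hat\phi(r)=r^{\hat d}(\log\log(1/r))^{1-\hat d}$ we have $0<\cH^{\hat\phi}(V_{\hat\beta}\cap D)=\cH^{\hat\phi}(V\cap D)<\infty$.
\end{enumerate}
\end{theorem}

Both theorems rest on a family of covariant measures on the sets $V_\beta$, whose construction was proposed as a problem in \cite{ABV}. Let $R_t=\max(\gamma[0,t]\cap\R)$, let $T_y=\inf\{t:R_t\ge y\}$ be the time at which $y$ is swallowed, and let $(\F_t)$ be the filtration of the curve. To $\beta$ we associate
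\begin{equation}\label{eq:param}
\theta=q+\frac b\beta,\qquad \nu=\frac{b\theta}a,\qquad \lambda=\frac{\theta(\theta-2q)}{2a}=\frac1{2a}\Big(\frac{b^2}{\beta^2}-q^2\Big).
\end{equation}
Then $d(\beta)=1+\lambda\beta-\nu$, and $\lambda$ has the sign of $\hat\beta-\beta$.

\begin{theorem}\label{thm:measure}
Let $0<\beta<\infty$. Consider atomless random Radon measures $\mu$ on $(0,\infty)$ such that, for every $y\ge0$ and with $S=T_y$,
\begin{enumerate}[(i)]
\item the restriction of $\mu$ to $(0,y]$ is $\F_S$-measurable;
\item $\E[\mu(E)\mid\F_S]=\int_{E\cap(R_S,\infty)}h_S'(x)^{\lambda+\nu}h_S(x)^{-\nu}\,dx$ for all Borel sets $E\subset(y,\infty)$.
\end{enumerate}
Such a measure exists if and only if $\beta_-<\beta<\beta_+$. It is then unique, and we denote it by $\mu_\beta$. Almost surely $\mu_\beta$ is carried by $V_\beta$, has support $V$, and vanishes on all sets of Hausdorff dimension less than $d(\beta)$. It is the limit of the weighted conformal Minkowski contents in \eqref{eq:mink}, and it obeys the covariance rule \eqref{eq:cov}.
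\end{theorem}

For $q>0$ we also show that the restriction of $\cH^{\hat\phi}$ to $V$ is a deterministic multiple of $\mu_{\hat\beta}$.

\begin{remark}
The idea of the proofs is that the real line is swallowed from left to right. Whatever we count in an interval $(y,y']$ is known at time $T_{y'}$, and its conditional mean at time $T_y$ is a one-point quantity. Once centered, the contributions of disjoint intervals are therefore orthogonal, whatever the sign of $\lambda$. This gives the measures $\mu_\beta$. The same observation yields a single tree of intervals in which each vertex has many children for every exponent in a finer and finer net. The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:gauge}(a) are deterministic consequences of the existence of this tree.
\end{remark}

The dimension of $V$ is known from \cite{AS1,SZ,MW}. For ordinary SLE with $4<\kappa<8$, the measure with $\lambda=0$ is due to Alberts and Sheffield \cite{AS2}, who characterized it by a Doob--Meyer decomposition. For its Minkowski content description see Lawler \cite{Law15} and Zhan \cite{Zh1}. Other almost sure spectra of SLE are computed in \cite{JL,GMS}. Our one-point martingales are those of \cite{ABV,Sch}, and truncating them under the weighted measure is a standard device for branching random walks and multiplicative chaos \cite{Lyo,Ber}. The form of Theorems~\ref{thm:main} and~\ref{thm:gauge}(a) is modelled on results of Attia and Barral \cite{AB} for branching random walks.

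Theorem~\ref{thm:gauge}(b) is a boundary counterpart of the exact gauge for the whole SLE curve, found by OpenAI \cite{OAI} and identified with natural length by Zhan \cite{Zh2}. As in those papers, we use tail bounds for integrals of stopped one-point martingales and end with a uniqueness argument. The covering scheme goes back to Taylor and Wendel \cite{TW}.

We write $f\lesssim g$ if $f\le cg$, where $c$ may depend on $\kappa,\rho,\beta$ and on a compact interval $I\subset(0,\infty)$ when one has been fixed. Unnumbered constants may vary between occurrences. We use the standard bounds for Hausdorff and packing dimensions in terms of covers and local dimensions of measures \cite[Chapter 2]{Fal}.

\section{Schramm-Loewner evolution}

\subsection{The forward flow}

Let $O$ be a Bessel process of dimension $1+2b\in(1,2)$ started at $0$, so that $dO_t=b\,dt/O_t-dB_t$ for a standard Brownian motion $B$. Its augmented filtration is $(\F_t)$. The SLE$_\kappa(\rho)$ chain is given by
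\[
\partial_tg_t(z)=\frac a{g_t(z)-U_t},\quad g_0(z)=z,\qquad U_t=a\int_0^t\frac{dr}{O_r}-O_t,\qquad h_t=g_t-U_t.
\]
We use the following standard facts \cite{RS,LSW,MS,Law05}. The chain is generated by a continuous curve $\gamma$. All the times $T_x$ are finite, $T_x\downarrow0$ as $x\downarrow0$, and $h_t(x)\to0$ as $t\uparrow T_x$. The map $h_t$ sends $(R_t,\infty)$ onto $(O_t,\infty)$, and so $O_{T_x}=0$. After time $T_x$ the curve gets no closer to $x$. Hence $V$ is closed in $(0,\infty)$, and $R_{T_x}=x$ for $x\in V$.

Let $S$ be a finite stopping time with $O_S=0$, and let $r>0$ be $\F_S$-measurable. The \emph{$(S,r)$-shift} is the chain built from $\tilde O_t=O_{S+r^2t}/r$. It is a copy of the original chain, independent of $\F_S$, and $h_{S+r^2t}=r\tilde h_t(h_S/r)$. Tildes always refer to a shift.

For $t<T_x$ define, suppressing $x$,
\[
Y_t=h_t-O_t,\quad A_t=\frac{Y_t}{h_t}\in(0,1],\quad C_t=\frac{Y_t}{h_t'},\quad \Delta_t=C_tA_t^{-a/b},\quad L_t=-\log h_t'=a\int_0^t\frac{dr}{h_r^2}.
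\]
Since $dY_t=-aY_t\,dt/(h_tO_t)$ and $h_t=Y_t+O_t$, It\^o's formula gives
\begin{equation}\label{eq:sde}
d\log C_t=-\frac{A_t}{1-A_t}\,dL_t,\qquad d\log\Delta_t=\frac qb\,dL_t-\frac ab\,\frac{dB_t}{h_t},\qquad C_0=\Delta_0=x.
\end{equation}
The formula for $L_t$ shows that $h_t$ is convex on $(R_t,\infty)$. Thus $f(w)=Y_t^{-1}(Y_t(x)w)$ is concave on $(0,\infty)$. By reflection it extends to a univalent function on $\mathbb C\setminus(-\infty,0]$, with $f(1)=x$ and $f'(1)=C_t(x)$. Koebe's theorems give
\begin{equation}\label{eq:koebe}
C_t(x)\le\dist(x,\gamma[0,t])\le4C_t(x),\qquad\text{so that }C_t(x)\le x-R_t,
\end{equation}
and, for $0<\delta<1$ and a constant $\Lambda_\delta$ depending only on $\delta$,
\begin{equation}\label{eq:dist}
C_t(x)\le f'(w)\le\Lambda_\delta C_t(x),\qquad\delta\le w\le1.
\end{equation}
Taking $\delta=1/2$, we see that $Y_t$, $h_t$ and $h_t'$ vary by bounded factors on $[x-C_t(x)/2,x]$.

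\begin{lemma}\label{lem:sample}
Suppose that $t_k<T_x$ and that $s_k=-\log C_{t_k}(x)$ satisfies $s_k\to\infty$ and $s_{k+1}/s_k\to1$. Then $x\in V$, and $\lb(x),\ub(x)$ are the lower and upper limits of $L_{t_k}/s_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, $\tau_{s_k-2}\le t_k\le\tau_{s_k+1}$. The claim follows because $s\mapsto L_{\tau_s}$ is increasing.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $m_t=\max_{r\le t}\Delta_r^{-b/a}$. For $t<T_x$,
\[
m_t\le C_t^{-b/a}\le2m_t+\frac{2b}a\int_0^t\Delta_r^{-b/a}\,dL_r\lesssim m_t(1+L_t).
\]
\end{lemma}

\begin{proof}
The function $w=C^{-b/a}$ is increasing and $wA=\Delta^{-b/a}$, which gives the first inequality. By \eqref{eq:sde}, $dw=(b/a)\Delta^{-b/a}(1-A)^{-1}dL$. Integrate this from the last time $r\le t$ with $w_r\le2m_t$. From then until $t$ we have $A\le1/2$.
\end{proof}

For fixed $x$ it follows that $L_t\to\infty$ as $t\uparrow T_x$, almost surely. Otherwise $\log\Delta_t$ would converge, and $h_t\ge C_te^{-L_t}$ would stay bounded below by the lemma. So we may use $L$ as a clock, and
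\begin{equation}\label{eq:underP}
\log(x/\Delta_t)=-\frac qbL_t+\frac{\sqrt a}b\,W_{L_t}
\end{equation}
for a standard Brownian motion $W$. If $q\le0$, this forces $C_t\to0$, and hence $V=(0,\infty)$.

\subsection{One-point martingales and weighted measures}

For $0<\beta\le\infty$ and the parameters \eqref{eq:param}, put
\[
M_t(x)=h_t'(x)^\lambda\Delta_t(x)^{-\nu}=e^{-\lambda L_t}C_t^{-\nu}A_t^\theta\quad(t<T_x),\qquad M_t(x)=0\quad(t\ge T_x).
\]
By \eqref{eq:sde}, $dM_t=\theta M_t\,dB_t/h_t$ before $T_x$, so $M$ is a non-negative supermartingale. When $O_t=0$ it is the integrand in Theorem~\ref{thm:measure}(ii). Under an $(S,r)$-shift,
\begin{equation}\label{eq:cocycle}
M_{S+r^2t}(x)=r^{-\nu}h_S'(x)^{\lambda+\nu}\,\tilde M_t(h_S(x)/r),\qquad x>R_S.
\end{equation}

Let $\beta<\infty$. Stopped when $L$ reaches a given level, $M$ is uniformly integrable by Novikov's criterion. Weighting by these stopped martingales defines a law $\PP_x^*$ for the path before $T_x$, where $T_x$ still corresponds to $L=\infty$. For a stopping time $S$ and an $\F_S$-measurable $F\ge0$,
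\begin{equation}\label{eq:tilt}
\E[M_S(x)F]=x^{-\nu}\,\E_x^*[F;\,S<T_x].
\end{equation}
By Girsanov's theorem there is a standard $\PP^*_x$-Brownian motion $W^*$ with
\begin{equation}\label{eq:underPstar}
\log(x/\Delta_t)=\frac{L_t}\beta+\frac{\sqrt a}b\,W^*_{L_t}.
\end{equation}
With Lemma~\ref{lem:compare}, this shows that $\PP_x^*$-almost surely, as $t\uparrow T_x$,
\begin{equation}\label{eq:lln}
\frac{-\log C_t}{L_t}\to\frac1\beta,\qquad\frac{\log\max_{r\le t}M_r}{L_t}\to\frac{1-d(\beta)}\beta.
\end{equation}
We record two consequences of \eqref{eq:tilt}. If $\PP_x^*\{S<T_x\}=1$, then $M_{t\wedge S}$ is a uniformly integrable martingale. And for any stopping times $S,S'$,
\begin{equation}\label{eq:L1}
\E|M_S-M_{S'}|\le2x^{-\nu}\,\PP_x^*\{S\ne S'\}.
\end{equation}

\section{First-moment estimates}

\subsection{Covering estimate}

The following bound is known (see \cite{MW,Zh1}), and is quick to derive here.

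\begin{lemma}\label{lem:hit}
If $q>0$, then $\PP\{\dist(x,\gamma[0,\infty))\le\ee\}\lesssim(\ee/x)^{1-\hat d}$.
\end{lemma}

\begin{proof}
In the clock $u=L/a$, the process $(\Delta/x)^{-b/a}$ has the law of $e^{B_u-qu}$. Its supremum exceeds $t\ge1$ with probability $t^{-2q}$. Its integral over $(0,\infty)$ has the law of $2/\xi$, where $\xi$ is a gamma variable of shape $2q$ \cite{Duf}, and so has a tail of the same order. Now apply Lemma~\ref{lem:compare} and \eqref{eq:koebe}.
\end{proof}

Fix a compact interval $I\subset(0,\infty)$. For $x\in V\cap I$ and $e^{-n}<\min I$, there is a time $t_n=t_n(x)$ at which
\[
e^{-n-1}\le C_t\le e^{-n}\qquad\text{and}\qquad A_t\ge\tfrac12(1+L_t)^{-2}.
\]
Indeed, if there were none, integrating \eqref{eq:sde} over this range of $C$ would give $1<\int_0^\infty(1+L)^{-2}dL$. For $\beta\in(0,\infty)\setminus\{\hat\beta\}$ let
\[
\cV_n(\beta)=\{x\in V\cap I:\lambda L_{t_n}(x)\le\lambda\beta n\}.
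\]
The condition reads $L_{t_n}\le\beta n$ if $\beta<\hat\beta$, and $L_{t_n}\ge\beta n$ if $\beta>\hat\beta$.

\begin{proposition}\label{prop:cover}
Let $\ee>0$. Almost surely, for all large $n$, the set $\cV_n(\beta)$ is covered by at most $e^{(d(\beta)+\ee)n}$ intervals of length $e^{-n}$, and $V\cap I$ is covered by at most $e^{(\hat d+\ee)n}$ such intervals.
\end{proposition}

\begin{proof}
For either sign of $\lambda$, a point $x\in\cV_n(\beta)$ satisfies
\[
M_{t_n}(x)\gtrsim(1+L_{t_n})^{-2|\theta|}e^{\nu n-\lambda L_{t_n}}\gtrsim n^{-2|\theta|}e^{(1-d(\beta))n}.
\]
By distortion, the same bound holds for $M_{t_n}(x')$ at a point $x'\in[x-e^{-n-2},x]$ of the grid $e^{-n-2}\mathbb Z$. By the maximal inequality, the expected number of grid points near $I$ at which $\sup_tM_t$ is this large is $O(n^{2|\theta|}e^{d(\beta)n})$. Markov's inequality and the Borel--Cantelli lemma give the first claim. The second is trivial if $q\le0$, and follows in the same way from Lemma~\ref{lem:hit} if $q>0$.
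\end{proof}

\subsection{Concentration at swallowing times}

\begin{proposition}\label{prop:swallow}
Let $0<\beta<\infty$. Then $\PP_x^*$-almost surely, $T_y<T_x$ for all $y<x$, and $C_{T_y}(x)=(x-y)^{1+o(1)}$ as $y\uparrow x$.
\end{proposition}

\begin{proof}
Let $S_0=0$, and let $S_{k+1}$ be the first time at which $O_t=0$ and $L_t\ge L_{S_k}+1$. We first show that $\E_x^*L_{S_1}<\infty$. The process $Z=-\log A=(b/a)\log(\Delta/C)$ vanishes exactly when $O$ does. By \eqref{eq:sde} and \eqref{eq:underPstar}, in the clock $L/a$ it is a diffusion with unit variance and drift $b/(e^Z-1)-b/\beta$. Set
\[
p(z)=(1-e^{-z})^{2b}e^{-2bz/\beta},\qquad F(z)=2\int_0^z\frac1{p(v)}\int_v^\infty p(w)\,dw\,dv.
\]
The generator maps $F$ to $-1$, and $0\le F(z)\lesssim1+z$ because $2b<1$. So the expected time to reach $0$ from $z$ is $O(1+z)$. At the time when $L=1$, the variable $Z$ is integrable, by Lemma~\ref{lem:compare} and \eqref{eq:underPstar}. Hence $\E_x^*L_{S_1}<\infty$.

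By \eqref{eq:cocycle}, under $\PP_x^*$ the $(S_k,h_{S_k}(x))$-shift has law $\PP_1^*$ and is independent of the past. The rescaled pieces of the path between consecutive times $S_k$ are thus independent and identically distributed. The law of large numbers and \eqref{eq:lln} give $-\log C_{S_k}\sim ck$ for some $c\in(0,\infty)$.

Choose $\delta\in(0,1)$ with $\PP_1^*\{T_\delta\le S_1\}>0$. This is possible since $T_\delta\downarrow0$. Call $k$ successful if the $k$th shift satisfies $\tilde T_\delta\le\tilde S_1$. Given $y<x$, let $k$ be the first index with $\Lambda_\delta C_{S_k}<x-y$, and let $k'$ be the first successful index with $k'\ge k$. By \eqref{eq:dist}, at time $S_{k'}$ either $y$ has been swallowed or $h(y)<\delta h(x)$. In both cases $T_y\le S_{k'+1}<T_x$. Successes are independent with a fixed positive probability, so $k'/k\to1$ as $y\uparrow x$. Therefore $C_{T_y}\ge C_{S_{k'+1}}=(x-y)^{1+o(1)}$. The opposite inequality is in \eqref{eq:koebe}.
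\end{proof}

Let $\J_n$ be the family of intervals $(j2^{-n},(j+1)2^{-n}]$, $j\ge0$. If $x\in(y,y+2^{-n}]\in\J_n$, write $T^n=T^n(x)=T_y$. For Lebesgue-almost every $x$, the Borel--Cantelli lemma gives $x-y=2^{-n+o(n)}$. For such $x$, Proposition~\ref{prop:swallow} and \eqref{eq:lln} show that $\PP_x^*$-almost surely
\begin{equation}\label{eq:typical}
T^n<T_x\text{ for all }n,\qquad C_{T^n}(x)=2^{-n+o(n)},\qquad h'_{T^n}(x)=2^{-\beta n+o(n)},
\end{equation}
and
\begin{equation}\label{eq:maxM}
\max_{t\le T^n}M_t(x)=2^{(1-d(\beta))n+o(n)}.
\end{equation}

\section{Covariant measures}

This section proves Theorem~\ref{thm:measure}. Fix $\beta\in(0,\infty)$, write $d=d(\beta)$, and set
\[
\mu_n(dx)=M_{T^n(x)}(x)\,dx,\qquad\sigma_s(x)=\inf\{t<T_x:\Delta_t(x)\le e^{-s}\},\qquad\sigma_\infty=\infty.
\]

\subsection{Existence}

Assume $d>0$. Fix $0<\eta<d$ and a compact interval $I\subset(0,\infty)$. For $K>\max_Ix^{-\nu}$, let $\xi_K(x)$ be the first time $t$ such that $t\le T^n(x)$ and $M_t(x)\ge K2^{(1-\eta)n}$ for some $n\ge0$. On $I$ define
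\[
\mu_n^{K,s}(dx)=M_{T^n\wedge\xi_K\wedge\sigma_s}(x)\,dx,
\]
where $K=\infty$ means that $\xi_K$ is omitted. By \eqref{eq:L1}, \eqref{eq:maxM} and dominated convergence, the total variation norm on $I$ satisfies
\begin{equation}\label{eq:tv}
\sup_{n,s}\E\|\mu_n^{K,s}-\mu_n^{\infty,s}\|\le2\int_Ix^{-\nu}\,\PP_x^*\{\xi_K<T_x\}\,dx\longrightarrow0\qquad(K\to\infty).
\end{equation}

\begin{lemma}\label{lem:orth}
Uniformly in $n$, $K<\infty$, $s\le\infty$ and Borel sets $E\subset I$,
\[
\E\big[(\mu_{n+1}^{K,s}(E)-\mu_n^{K,s}(E))^2\big]\lesssim K2^{-\eta n}|E|.
\]
\end{lemma}

\begin{proof}
For $J=(y,y']\in\J_n$ let $X_J=(\mu_{n+1}^{K,s}-\mu_n^{K,s})(E\cap J)$. On $J$ we have $T_y=T^n\le T^{n+1}\le T_{y'}$. So $X_J$ is $\F_{T_{y'}}$-measurable. Also $\E[X_J\mid\F_{T_y}]=0$ by optional stopping, since $M_{t\wedge T^{n+1}}(x)$ is a uniformly integrable martingale by Proposition~\ref{prop:swallow}. The variables $X_J$ are therefore orthogonal. The density of $\mu_n^{K,s}$ has mean $x^{-\nu}$ and is at most $K2^{(1-\eta)n}$, so its second moment is $O(K2^{(1-\eta)n})$. The Cauchy--Schwarz inequality gives $\E X_J^2\lesssim K2^{-\eta n}|E\cap J|$, and we sum over $J$.
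\end{proof}

By the lemma and \eqref{eq:tv}, $\mu_n^{\infty,s}(E)$ converges in $L^1$ as $n\to\infty$, uniformly in $s\le\infty$. Taking $s=\infty$, we obtain a random Radon measure $\mu=\mu_\beta$ with mean $x^{-\nu}dx$, such that $\mu_n(E)\to\mu(E)$ in $L^1$ for all relatively compact Borel sets $E\subset(0,\infty)$. By \eqref{eq:L1}, $\mu_n^{\infty,s}(E)$ tends in $L^1$ to $\int_EM_{\sigma_s}dx$ as $n\to\infty$ with $s<\infty$ fixed, and to $\mu_n(E)$ as $s\to\infty$ with $n$ fixed. Uniformity lets us exchange the limits:
\begin{equation}\label{eq:mink}
\mu(E)=\lim_{s\to\infty}e^{\nu s}\int_Eh'_{\sigma_s}(x)^\lambda\,\mathbf 1\{\sigma_s(x)<\infty\}\,dx\qquad\text{in }L^1.
\end{equation}

Let $\mu^K$ be the limit of $\mu_n^{K,\infty}$. For $J\in\J_n$, the bound on the density gives $\E[\mu_n^{K,\infty}(J)^2]\lesssim K2^{-\eta n}|J\cap I|$. Adding the increments bounded in Lemma~\ref{lem:orth} gives the same estimate for $\mu^K(J)$, with a constant depending on $\eta$. Hence, for $\eta'<\eta$, almost surely
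\[
\sum_n2^{\eta'n}\sum_{J\in\J_n}\mu^K(J)^2<\infty.
\]
So $\mu^K$ has lower dyadic local dimension at least $\eta$ almost everywhere, and it vanishes on all sets of Hausdorff dimension less than $\eta$. By \eqref{eq:tv} and Fatou's lemma, $\E\|\mu^K-\mu\|\to0$. As $\eta<d$ and $I$ were arbitrary, $\mu$ almost surely vanishes on all sets of dimension less than $d$. In particular it has no atoms.

It follows that $\mu_n(J)\to\mu(J)$ uniformly over intervals $J\subset I$, in probability and hence, by uniform integrability, in $L^1$. Let $S$ be any finite stopping time. If $x\le R_S$, then $T^n(x)\le S$. If $x>R_S+2^{-n}$, then $T^n(x)>S$ and $\E[M_{T^n}(x)\mid\F_S]=M_S(x)$. Passing to the limit, we find that
\begin{equation}\label{eq:strong}
\mu|_{(0,R_S]}\text{ is }\F_S\text{-measurable},\qquad\E[\mu(E\cap(R_S,\infty))\mid\F_S]=\int_EM_S(x)\,dx.
\end{equation}
This gives (i). The same argument, with $S=T_y$ and $x>y+2^{-n}$, gives (ii).

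Let $F\ge0$ be a Borel function of $x$ and $(C_{T^n}(x),h'_{T^n}(x))_{n\le m}$, where these pairs take a cemetery value if $T^n=T_x$. Apply (ii) at the left endpoints of the intervals of $\J_m$, and then \eqref{eq:tilt}. We get
\[
\E\int_IF\,d\mu=\int_Ix^{-\nu}\,\E_x^*[F]\,dx.
\]
By the monotone class theorem this extends to functions of the whole sequence. So, almost surely, \eqref{eq:typical} holds for $\mu$-almost every $x$. By Lemma~\ref{lem:sample}, $\mu$ is carried by $V_\beta$.

\subsection{Uniqueness, covariance and non-existence}

Now let $d$ have any sign, and let $\mu'$ be an atomless measure satisfying (i) and (ii). For $J=(y,y']\in\J_n$ put $X_J=\mu'(J\cap I)$. Then
\[
\mu'(I)-\mu_n(I)=\sum_J\big(X_J-\E[X_J\mid\F_{T_y}]\big).
\]
Write $X_J=X_J\wedge\ee+(X_J-\ee)_+$ and use orthogonality for the first part. This yields
\[
\E|\mu'(I)-\mu_n(I)|\le(\ee\,\E\mu'(I))^{1/2}+2\,\E\sum_J(X_J-\ee)_+.
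\]
The last sum is at most $\mu'(I)$, and it vanishes for large $n$ because there are no atoms. Thus $\mu_n(I)\to\mu'(I)$ in $L^1$, which proves uniqueness.

Suppose $d>0$, consider an $(S,r)$-shift, and let $f(w)=h_S^{-1}(rw)$. We claim that
\begin{equation}\label{eq:cov}
\mu(f(E))=r^\lambda\int_Ef'(w)^{1-\lambda-\nu}\,\tilde\mu(dw),\qquad E\subset(0,\infty).
\end{equation}
Define a measure $\mu'$ by this identity, with $\mu'$ in place of $\tilde\mu$. By \eqref{eq:strong} and \eqref{eq:cocycle}, it satisfies (i) and (ii) for the shifted chain in the filtration $(\F_{S+r^2t})$. The preceding argument then gives $\mu'=\lim\tilde\mu_n=\tilde\mu$.

By \eqref{eq:cov} with $S=0$, the positive number $\PP\{\mu((0,y])>0\}$ does not depend on $y$. Letting $y\downarrow0$, Blumenthal's law shows that it equals $1$. An open set that meets $V$ contains $R_{T_y}$ for some rational $y>0$. So \eqref{eq:cov} with $S=T_y$ shows that the support of $\mu$ is $V$.

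Finally, suppose $d\le0$. If a measure as in the theorem existed, then $\mu_n([1/2,2])$ would converge in $L^1$ and so be uniformly integrable. For $x\in[1,2]$ and $n\ge1$, integrating over $[x-C_{T^n}(x)/2,x]$ gives $\mu_n([1/2,2])\ge cM_{T^n}(x)C_{T^n}(x)$ on $\{T^n<T_x\}$. Since $C=\Delta$ at time $T^n$, \eqref{eq:underPstar} gives
\[
\log(M_{T^n}C_{T^n})=-\frac d\beta L_{T^n}+(\nu-1)\frac{\sqrt a}b\,W^*_{L_{T^n}}+O(1).
\]
For almost every $x$, the ratio $L_{T^n}/n$ tends $\PP_x^*$-almost surely to $\beta\log2$. If $d<0$, the right side therefore tends to $+\infty$. If $d=0$, then $\nu-1=\lambda\beta\ne0$, and the right side divided by $\sqrt n$ converges in law to a non-degenerate centered Gaussian. In both cases \eqref{eq:tilt} shows that for every $K$,
\[
\liminf_n\E\big[\mu_n([1,2]);\ \mu_n([1/2,2])>K\big]\ge\frac12\int_1^2x^{-\nu}dx.
\]
This contradicts uniform integrability, and Theorem~\ref{thm:measure} is proved. \qed

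\section{Dimension spectrum}

We now prove Theorem~\ref{thm:main} and Theorem~\ref{thm:gauge}(a).

\subsection{Upper bounds}\label{sec:upper}

We work on the event that Proposition~\ref{prop:cover} holds for all rational $\beta$ and $\ee$ and all $I$ with rational endpoints. Then $\pdim V\le\hat d$. The set $\limsup_n\cV_n(\beta)$ is empty if $d(\beta)<0$, and otherwise has Hausdorff dimension at most $d(\beta)$. The set $\liminf_n\cV_n(\beta)$ is a countable union of sets of upper box dimension at most $d(\beta)$. By Lemma~\ref{lem:sample}, within $V\cap I$ we have
\begin{align*}
\{\lb<\beta\}&\subset\limsup_n\cV_n(\beta),&\{\ub<\beta\}&\subset\liminf_n\cV_n(\beta)&&\text{if }\beta<\hat\beta,\\
\{\ub>\beta\}&\subset\limsup_n\cV_n(\beta),&\{\lb>\beta\}&\subset\liminf_n\cV_n(\beta)&&\text{if }\beta>\hat\beta.
\end{align*}
Recall that $d$ is continuous, increases up to $\hat\beta$ and decreases afterwards. The inclusions on the left show that $\beta_-\le\lb\le\ub\le\beta_+$ everywhere on $V$, and that $\hdim V_{\beta_1,\beta_2}\le\min_{[\beta_1,\beta_2]}d$. Those on the right show that $\pdim V_{\beta_1,\beta_2}\le\max_{[\beta_1,\beta_2]}d$.

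Suppose that $\phi(r_j)\le r_j^{d(\beta)+2\ee}$ along a sequence $r_j\to0$. The set $V_\beta$ is a countable union of sets of upper box dimension less than $d(\beta)+\ee$. Covering each of them by intervals of length $r_j$ gives $\cH^\phi(V_\beta)=0$.

The inclusions also show that $V\setminus V_{\hat\beta}$ is a countable union of sets of Hausdorff dimension less than $\hat d$, and so is $\cH^{\hat\phi}$-null. When $q\le0$ we have $V=(0,\infty)$ and $\hat\phi(r)=r$, so this proves Theorem~\ref{thm:gauge}(b) in that case.

\subsection{A tree containing all exponents}

Let $\ee>0$, let $\delta\le1/2$ be a power of $2$, and let $n\ge1$. An interval $J=(y,y']\in\J_n$ contained in $(\delta,1]$ is a \emph{$\beta$-candidate} if some $x\in J$ satisfies
\begin{equation}\label{eq:cand}
T_y<T_x,\qquad C_{T_y}(x)>2^{-(1+\ee)n},\qquad2^{-(\beta+\ee)n}<h'_{T_y}(x)<2^{-(\beta-\ee)n}.
\end{equation}
This event belongs to $\F_{T_y}$. The conditions are open, so we may let $x_J$ be the first such $x$ in a fixed enumeration of the rationals. The \emph{shift of the candidate} is the $(T_y,h_{T_y}(x_J))$-shift. Up to its own time $\tilde T_1$, this shift is $\F_{T_{y'}}$-measurable.

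\begin{lemma}\label{lem:many}
Let $\cB\subset(\beta_-,\beta_+)$ be finite and let $0<\ee<\min_{\cB}d$. Put $m(\beta)=\lceil2^{(d(\beta)-\ee)n}\rceil$. We can choose $\delta$ and $n$ so that $2\Lambda_\delta\le2^{\ee n}$, $\sum_{\beta\in\cB}1/m(\beta)\le1/4$, and
\[
\PP\{\text{for each }\beta\in\cB\text{ the number of }\beta\text{-candidates is at least }4m(\beta)\}\ge3/4.
\]
\end{lemma}

\begin{proof}
Choose $\delta$ so that, with probability at least $7/8$, $\mu_\beta((\delta,1])>0$ for all $\beta\in\cB$. Recall that \eqref{eq:typical} holds $\mu_\beta$-almost everywhere. So on this event there is an $n_0$ such that the points lying in a $\beta$-candidate for every $n\ge n_0$ form a set of positive $\mu_\beta$-measure. That set has Hausdorff dimension at least $d(\beta)$. It therefore meets at least $4m(\beta)$ intervals of $\J_n$ for all large $n$. Any sufficiently large deterministic $n$ now has the three properties.
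\end{proof}

Choose quadruples $(\cB_k,\ee_k,\delta_k,n_k)$, $k\ge1$, as in the lemma, with corresponding numbers $m_k(\beta)$. We require that $\ee_k\to0$ and that $\cB_k$ increases to a dense subset of $(\beta_-,\beta_+)$. By repeating each quadruple sufficiently many times we also arrange that
\[
n_{k+1}=o(N_k),\quad\text{where }N_k=\sum_{i\le k}n_i.\qquad\text{Then}\quad e_k:=\sum_{i\le k+1}\ee_in_i=o(N_k).
\]

\begin{proposition}\label{prop:tree}
There are events $\G_k\in\F_{T_1}$ with $\PP(\G_k)\ge1/2$ and the following property. On $\G_k$, for each $\beta\in\cB_k$, there are at least $m_k(\beta)$ $\beta$-candidates with parameters $(\ee_k,\delta_k,n_k)$ whose shifts lie in $\G_{k+1}$.
\end{proposition}

\begin{proof}
Fix $l$ and let $\G_{l+1,l}$ be the sure event. For $k=l,\dots,1$, let $\G_{k,l}\in\F_{T_1}$ be the event that the stated property holds with $\G_{k+1,l}$ in place of $\G_{k+1}$. We show by downward induction that $\PP(\G_{k,l})\ge1/2$.

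Suppose $p=\PP(\G_{k+1,l})\ge1/2$. Fix $\beta\in\cB_k$ and write $m=m_k(\beta)$. For $J=(y,y']$, let $\chi_J$ be the indicator that $J$ is among the first $4m$ $\beta$-candidates, counted from the left. Let $\chi_J'$ be the indicator that, in addition, its shift lies in $\G_{k+1,l}$. Then $\chi_J$ is $\F_{T_y}$-measurable, $\chi_J'$ is $\F_{T_{y'}}$-measurable, and $\E[\chi_J'\mid\F_{T_y}]=p\chi_J$. So the sum $\sum_J(\chi_J'-p\chi_J)$ has orthogonal terms, and its second moment is at most $4mp(1-p)\le m$. If $\sum\chi_J=4m$ and $\sum\chi_J'<m$, this sum is less than $-m$, which has probability at most $1/m$. Lemma~\ref{lem:many} now gives $1-\PP(\G_{k,l})\le1/4+1/4$.

The events $\G_{k,l}$ decrease in $l$, and we let $\G_k=\bigcap_l\G_{k,l}$. The stated property passes to the limit because there are only finitely many candidates.
\end{proof}

For a fixed $y$, the event that the $(T_y,2^{-j})$-shift lies in $\G_1$ for infinitely many $j$ has probability at least $1/2$. By Blumenthal's law it has probability $1$. From now on we assume that it occurs for every rational $y>0$. \emph{The rest of this section is deterministic.}

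\subsection{Lower bounds}

Let $D$ be an open set that meets $V$, and take a rational $y$ with $R_{T_y}\in D$. There is a pair $(S_0,r_0)=(T_y,2^{-j})$ whose shift lies in $\G_1$ and for which $h_{S_0}^{-1}((0,r_0])\subset D$. This pair is the root of our tree. Implicit constants below depend only on the root.

Let $(\alpha_k)$ be any sequence with $\alpha_k\in\cB_k$. A vertex of generation $k$ will be a pair $(S_k,r_k)$ whose shift lies in $\G_{k+1}$. We attach to it the map $f_k(w)=h_{S_k}^{-1}(r_kw)$ and the compact interval $f_k([\delta_{k+1},1])$. In its shift we select $m_{k+1}(\alpha_{k+1})$ of the $\alpha_{k+1}$-candidates provided by Proposition~\ref{prop:tree}. Each selected $J=(y,y']$ defines a child by
\[
S_{k+1}=S_k+r_k^2\tilde T_y,\qquad r_{k+1}=r_k\tilde h_{\tilde T_y}(x_J).
\]
Then $f_{k+1}=f_k\circ f^J$, where $f^J$ maps $(0,1]$ into $J$, $f^J(1)=x_J$, and $(f^J)'(1)=\tilde C_{\tilde T_y}(x_J)$. In particular, the intervals of the children are disjoint and lie in the interval of the parent. Induction using \eqref{eq:cand}, \eqref{eq:koebe} and \eqref{eq:dist} gives
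\[
f_k'(w)=2^{-N_k+O(e_k)}\quad(\delta_{k+1}\le w\le1),\qquad r_k=2^{-\sum_{i\le k}(1+\alpha_i)n_i+O(e_k)}.
\]
So the intervals of generation $k$ have length $2^{-N_k+O(e_k)}$. We may assume $\Lambda_\delta\ge1/\delta$, so that $\delta_{k+1}\ge2^{-e_k}$. At a point $x=f_k(w)$ of such an interval we then have
\[
C_{S_k}(x)=wf_k'(w)=2^{-N_k+O(e_k)},\qquad h'_{S_k}(x)=\frac{r_k}{f_k'(w)}=2^{-\sum_{i\le k}\alpha_in_i+O(e_k)}.
\]
Let $F\subset D$ be the non-empty compact set of points that lie in an interval of every generation. By Lemma~\ref{lem:sample}, $F\subset V$, and on $F$
\begin{equation}\label{eq:exponents}
\lb=\liminf_k\frac1{N_k}\sum_{i\le k}\alpha_in_i,\qquad\ub=\limsup_k\frac1{N_k}\sum_{i\le k}\alpha_in_i.
\end{equation}
Let $\mathfrak m$ be the probability measure on $F$ that divides mass equally among children. A ball of radius $2^{-N_k}$ meets at most $2^{O(e_k)}$ intervals of generation $k$. Hence, for all $x$,
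\begin{equation}\label{eq:frostman}
\mathfrak m(B(x,2^{-N_k}))\le2^{-\sum_{i\le k}d(\alpha_i)n_i+O(e_k)}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $[\beta_1,\beta_2]\subset[\beta_-,\beta_+]$, and let $\beta_3$ maximize $d$ on this interval. For $j=1,2,3$ choose $\alpha_k^j\in\cB_k$ with $\alpha_k^j\to\beta_j$. Let $\alpha_k$ follow these three sequences in turn, on blocks of indices so long that each block accounts for a proportion of $N_k$ tending to $1$ at its end. All limit points of $(\alpha_k)$ lie in $[\beta_1,\beta_2]$, so \eqref{eq:exponents} gives $F\subset V_{\beta_1,\beta_2}$. The averages $N_k^{-1}\sum_{i\le k}d(\alpha_i)n_i$ have lower limit $\min_{[\beta_1,\beta_2]}d$ and upper limit $\max_{[\beta_1,\beta_2]}d$. By \eqref{eq:frostman} and $N_{k+1}/N_k\to1$, these two numbers are lower bounds for the lower and upper local dimensions of $\mathfrak m$ at every point. They are therefore lower bounds for $\hdim F$ and $\pdim F$.
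\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:gauge}(a)]
Suppose $\limsup\log\phi(r)/\log r\le d(\beta)$. Then $\phi(2^{-N_{k+1}})\ge2^{-d(\beta)N_k-e_k'}$ for some $0\le e_k'=o(N_k)$. Since $\beta\ne\hat\beta$, we can let $\alpha_k\in\cB_k$ approach $\beta$ from the side of $\hat\beta$, monotonically for large $k$, and so slowly that
\[
\frac{(d(\alpha_k)-d(\beta))N_k}{e_k+e_k'}\to\infty.
\]
Then $F\subset V_\beta\cap D$ and $\sum_{i\le k}d(\alpha_i)n_i\ge d(\alpha_k)N_k-c$. By \eqref{eq:frostman}, $\sup_x\mathfrak m(B(x,r))=o(\phi(r))$ as $r\to0$. So $\mathfrak m$ vanishes on every set of finite $\cH^\phi$-measure, while $\mathfrak m(F)=1$.
\end{proof}

\section{Exact Hausdorff measure}

It remains to prove Theorem~\ref{thm:gauge}(b) for $q>0$. In this section $\beta=\hat\beta$. Thus $\lambda=0$, $\theta=2q$, $M=\Delta^{-\nu}$ and $d=\hat d=1-\nu\in(0,1)$. We write $\mu=\mu_{\hat\beta}$, $\phi=\hat\phi$ and $X=\mu((0,1])$.

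\subsection{Tail estimates}

\begin{proposition}\label{prop:uppertail}
There is $c_1<\infty$ such that, for all real $k\ge5$, $\PP\{X>c_1k^\nu\}\le e^{-k}$. Moreover, for every compact interval $I\subset(0,\infty)$ and all sufficiently short intervals $J\subset I$,
\[
\PP\{\mu(J)>c_1|J|^dk^\nu\}\lesssim|J|^\nu e^{-k}.
\]
\end{proposition}

\begin{proof}
Fix a compact interval $J\subset(0,\infty)$, $\ee=e^{-s}$ and $s'>s$. Let $\Pi_t=\ee/\Delta_t$. By \eqref{eq:underP} it tends to $0$ at $T_x$, and we extend it by $0$. By \eqref{eq:sde},
\[
d\Pi^\nu=2q\,\Pi^\nu\frac{dB}h,\qquad d\Pi^{\nu^2}=2q\nu\,\Pi^{\nu^2}\frac{dB}h-c_0\,\Pi^{\nu^2}\frac{dt}{h^2},\qquad c_0=2q^2\nu(1-\nu)>0.
\]
Let $\psi_t(x)=2$ for $t<\sigma_s(x)$. For $t\ge\sigma_s(x)$, let $\psi_t(x)$ be the value of $\Pi^\nu+\Pi^{\nu^2}$ at time $t\wedge\sigma_{s'}(x)$. These are continuous supermartingales, bounded uniformly in $x\in J$. So the stochastic Fubini theorem applies to $\Psi_t=\ee^{-1}\int_J\psi_t(x)\,dx$. It gives $d\Psi_t=H_t\,dB_t-c_0Q_t\,dt$, where
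\[
0\le H_t\lesssim\frac1\ee\int_{J_t}\frac{\Pi_t^\nu+\Pi_t^{\nu^2}}{h_t}\,dx,\qquad Q_t=\frac1\ee\int_{J_t}\frac{\Pi_t^{\nu^2}}{h_t^2}\,dx,
\]
and $J_t=\{x\in J:\sigma_s\le t<\sigma_{s'}\wedge T_x\}$.

We claim that $H_t^2\lesssim Q_t$, with a constant depending only on $\kappa$ and $\rho$. Fix $t$ and use $Y=Y_t(x)$ as the variable of integration. Then $h=Y+O_t$, $A=Y/h$ and $dx=C\,dY/Y$. Put $v=(C/\ee)^d$ on $J_t$ and $v=0$ elsewhere. We have $v\le1$, since $C_t\le C_{\sigma_s}\le\ee$ on $J_t$. With $p=1+\nu\in(1,2)$ and $\varpi(dY)=A^{2q\nu}dY/Y$,
\[
H_t\lesssim\int\frac vh\,d\varpi,\qquad Q_t=\int\frac{v^p}{h^2}\,d\varpi.
\]
For every $\ell>0$ we have $\varpi\{\ell\le h\le2\ell\}\lesssim1$. Indeed, if $\ell\ge2O_t$, then $Y\in[\ell/2,2\ell]$ on this set; otherwise $Y\le4O_t$, and we use $A\le Y/O_t$. Splitting at $h=\ell$, H\"older's inequality and dyadic summation now give
\[
H_t\lesssim\int_{h>\ell}\frac{d\varpi}h+Q_t^{1/p}\Big(\int_{h\le\ell}h^{\frac{2-p}{p-1}}\,d\varpi\Big)^{\frac{p-1}p}\lesssim\ell^{-1}+Q_t^{1/p}\ell^{2/p-1}.
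\]
The choice $\ell=Q_t^{-1/2}$ proves the claim.

It follows that $\exp(\alpha\Psi_t)$ is a supermartingale for some $\alpha=\alpha(\kappa,\rho)>0$. The final value of $\Psi$ is at least $\ee^{-d}\int_JM_{\sigma_{s'}}dx$, and $\Psi_0\le2|J|/\ee+2/d$. Letting $s'\to\infty$, \eqref{eq:mink} and Fatou's lemma give
\[
\E\exp(\alpha\ee^{-d}\mu(J))\le\exp\big(\alpha(2|J|/\ee+2/d)\big).
\]
Let $J\uparrow(0,1]$ and $\ee=1/k$. Markov's inequality gives the first assertion.

For the second, take $\ee=|J|/k$, and start the supermartingale at the first time $S$ when $\gamma$ is within distance $2|J|$ of $\max J$. By \eqref{eq:koebe}, $\sigma_s>S$ on $J$ whenever $S<\infty$, so that $\Psi_S=2k$. Also $\mu(J)=0$ if $S=\infty$, and $\PP\{S<\infty\}\lesssim|J|^\nu$ by Lemma~\ref{lem:hit}. Markov's inequality applies as before.
\end{proof}

\begin{proposition}\label{prop:lowertail}
There is $c_2>0$ such that $\PP\{X\ge c_2(\log n)^\nu\}\ge n^{-1/4}$ for all large $n$.
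\end{proposition}

\begin{proof}
We argue as for Kac's moment formula. We claim that for $k\ge1$ and every finite stopping time $S$ with $O_S=0$,
\[
\E[\mu((R_S,1])^k\mid\F_S]\ge u_k(1-R_S)_+^{kd},\qquad u_k=\frac{k!\,\Gamma(d)^k}{\Gamma(kd+1)}.
\]
For $x>R_S$ we have $M_S(x)=C_S(x)^{-\nu}\ge(x-R_S)^{-\nu}$, so \eqref{eq:strong} gives the case $k=1$. For $v>0$, let $S_v$ be the first time $t\ge S$ at which $\mu((R_S,R_t])\ge v$ or $R_t\ge1$. It is a stopping time with $O_{S_v}=0$. The measure $\mu$ is atomless and is supported on $V$. Hence, for $v<\mu((R_S,1])$, the point $R_{S_v}$ is the smallest $x$ with $\mu((R_S,x])=v$. On $\{R_S<1\}$, the claim for $k$ therefore gives
\begin{align*}
\E[\mu((R_S,1])^{k+1}\mid\F_S]&=(k+1)\,\E\Big[\int_0^\infty\mu((R_{S_v},1])^k\,dv\Bigm|\F_S\Big]\\
&\ge(k+1)u_k\,\E\Big[\int_{R_S}^1(1-x)^{kd}\,\mu(dx)\Bigm|\F_S\Big]\\
&\ge(k+1)u_k\int_{R_S}^1(1-x)^{kd}(x-R_S)^{d-1}dx=u_{k+1}(1-R_S)^{(k+1)d}.
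\end{align*}
This proves the claim. By Stirling's formula and Proposition~\ref{prop:uppertail}, $(c^{-1}k^\nu)^k\le\E X^k\le(ck^\nu)^k$. The Paley--Zygmund inequality for $X^k$ gives $\PP\{X\ge k^\nu/(2c)\}\ge e^{-c'k}$. Take $k=\lfloor(\log n)/(4c')\rfloor$.
\end{proof}

\begin{lemma}\label{lem:hull}
There is $\eta>0$ such that $\PP\{\max_{t\le T_1}|\gamma(t)|>r\}\lesssim r^{-\eta}$ for $r\ge1$.
\end{lemma}

\begin{proof}
Choose $t_0$ with $\PP\{T_1\le t_0\}\ge1/2$. Let $\zeta_0=0$, and let $\zeta_{k+1}$ be the first zero of $O$ after $\zeta_k+t_0$. Since $Y_t(1)\le1$, the Markov property gives $\PP\{T_1>\zeta_k\}\le2^{-k}$. The increments of $(\zeta_k)$ are independent copies of $\zeta_1$, a Bessel return time with finite moments of every order $0<\eta<1/2-b$. Hence $\E T_1^\eta\le2\,\E\zeta_1^\eta<\infty$. Finally, $\max_{t\le r}|\gamma(t)|\lesssim\sqrt r+\max_{t\le r}|U_t|$ by \cite[Lemma 4.13]{Law05}. The right side has mean $O(\sqrt r)$, as $U=(a/b)(O+B)-O$. Apply Markov's inequality to it and to $T_1^\eta$.
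\end{proof}

\subsection{Densities}

Let $\Theta(x)=\limsup_{r\to0}\mu([x-r,x+r])/\phi(r)$. The density theorem of Rogers and Taylor \cite{RT} states that, for Borel sets $E$, we have $\mu(E)\lesssim t\,\cH^\phi(E)$ if $\Theta\le t$ on $E$, and $\cH^\phi(E)\lesssim\mu(E)/t$ if $\Theta\ge t$ on $E$. The constants depend only on $\phi$.

\begin{lemma}\label{lem:density}
There are constants $0<c_3,c_4<\infty$ such that, almost surely, $\Theta\ge c_3$ at $\cH^\phi$-almost every point of $V$, and $\Theta\le c_4$ at $\mu$-almost every point.
\end{lemma}

\begin{proof}
It suffices to work in a compact interval $I\subset(0,\infty)$, with $c_3,c_4$ independent of $I$. Consider the intervals $J\subset I$ of length $4\cdot2^{-n}$ with endpoints in $2^{-n}\mathbb Z$. Call $J$ heavy if $\mu(J)>c_1|J|^d(2\log n)^\nu$. Integrating the tail in Proposition~\ref{prop:uppertail} gives $\E[\mu(J);J\text{ heavy}]\lesssim|J|(\log n)^\nu n^{-2}$. This is summable over $J$ and $n$. So $\mu$-almost every point lies in only finitely many heavy intervals, which gives $\Theta\le c_4$.

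For the lower bound, let $K=1+4a/q^2$, $c_3=c_2(32K)^{-d}$ and $\ee=e^{-n}$. Call $J=[y,y+\ee]\subset I$ \emph{bad} if it meets $V$ and $\mu([y,y+\ell])<c_3\phi(\ell)$ for all $\ell\in[\ee,\sqrt\ee]$. We shall prove that
\begin{equation}\label{eq:bad}
\PP\{J\text{ is bad}\}\lesssim\ee^\nu n^{-3}.
\end{equation}
Take $y\in\ee\mathbb Z$. By \eqref{eq:bad}, the sum of $\phi(|J|)$ over all bad intervals of all generations $n$ is almost surely finite. A point of $V$ in the interior of $I$ with $\Theta<c_3$ lies in a bad interval for every large $n$. Such points therefore form an $\cH^\phi$-null set.

To prove \eqref{eq:bad}, let $T=T_y$. The interval $J$ meets $V$ exactly when $R_T\le y+\ee$. This event belongs to $\F_T$ and has probability $O(\ee^\nu)$, and we work on it. The supermartingale $M(y+2\ee)$ with parameter $\beta=\infty$ is at least $h_T'(y+2\ee)^{-q^2/(2a)}$ at time $T$. So outside an $\F_T$-event of probability $O(\ee^2)$ we have $h_T'(y+2\ee)\ge\ee^{K-1}$. By convexity,
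\[
\ee^K\le w_-:=h_T(y+3\ee)\le w_+:=h_T(y+\sqrt\ee)\le1.
\]
Let $f=h_T^{-1}$ and $G(w)=wf'(w)/(f(w)-y)$. By \eqref{eq:koebe}, $G\le1$, and
\[
\int_{w_-}^{w_+}G(w)\frac{dw}w=\frac n2-\log3,\qquad\int_{w_-}^{w_+}\frac{dw}w\le Kn.
\]
For large $n$, the part of $[w_-,w_+]$ where $G\ge1/(4K)$ thus has logarithmic measure at least $n/5$. In it we choose, $\F_T$-measurably, points $w_1<\dots<w_m$ with $m=\lfloor\sqrt n/5\rfloor$ and $w_j\ge e^{\sqrt n}w_{j-1}$. Let $\ell_j=f(w_j)-y\in[\ee,\sqrt\ee]$. For the $(T,1)$-shift, \eqref{eq:cov} and the concavity of $f$ give
\[
\mu([y,y+\ell_j])\ge f'(w_j)^d\,\tilde\mu((0,w_j])\ge\Big(\frac{\ell_j}{4Kw_j}\Big)^d\tilde\mu((0,w_j]).
\]

Now condition on $\F_T$. For $j\ge2$, let $E_j$ be the event that $|\tilde\gamma|\le w_j/2$ up to time $S=\tilde T_{w_{j-1}}$. By Lemma~\ref{lem:hull} and scaling, it fails with probability $O(e^{-\eta\sqrt n})$. On $E_j$ we have $\tilde C_S(w_j)\ge w_j/8$. Apply \eqref{eq:cov} and concavity again, this time to the $(S,\tilde h_S(w_j))$-shift of $\tilde\gamma$. We obtain $\tilde\mu((0,w_j])\ge(w_j/8)^dX_j$, where $X_j$ has the law of $X$ given the past at time $\tilde T_{w_{j-1}}$, and is determined by time $\tilde T_{w_j}$. Since $\log\log(1/\ell_j)\le\log n$, the interval $J$ is not bad if, for some $j$, both $E_j$ and $X_j\ge c_2(\log n)^\nu$ hold. By Proposition~\ref{prop:lowertail}, the conditional probability that $J$ is bad is at most
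\[
cme^{-\eta\sqrt n}+(1-n^{-1/4})^{m-1}\lesssim n^{-3}.
\]
This proves \eqref{eq:bad}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:gauge}(b)]
Let $\mu'=\cH^\phi(V\cap\cdot\,)$. By Lemma~\ref{lem:density} and the density theorem, $c^{-1}\mu\le\mu'\le c\mu$ for a deterministic $c$. Since $\phi$ is regularly varying with index $d$, an increasing diffeomorphism $f$ transforms $\cH^\phi$ with the factor $(f')^d$. Scale invariance then shows that $\mu'$ has mean $c_*x^{-\nu}dx$ for some $c_*\in(0,\infty)$.

The set $V\cap(0,y]$ is determined at time $T_y$. Apart from the point $R_{T_y}$, the set $V\cap(y,\infty)$ equals $h_{T_y}^{-1}(\tilde V)$. So the atomless measure $\mu'/c_*$ satisfies (i) and (ii) of Theorem~\ref{thm:measure}, and uniqueness gives
\[
\cH^{\hat\phi}(V\cap\cdot\,)=c_*\,\mu_{\hat\beta}\qquad\text{almost surely.}
\]
The measure $\mu_{\hat\beta}$ is carried by $V_{\hat\beta}$ and has support $V$. It is finite on bounded sets because $\nu<1$. The theorem follows.
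\end{proof}

\end{document}
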